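\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\oo}{{\rm o}}
\newcommand{\ee}{{\rm e}}
\begin{document}

\noindent
{\bf Correlations for superimposed and decimated Laguerre and Jacobi
ensembles from a rank one identity}

\vspace{5mm}
\begin{quote}\small
Forrester and Rains expressed the correlation functions of four parameter
dependent matrix ensembles, of Laguerre and Jacobi type, in terms of the
kernel of a unitary ensemble. We give a short proof of their formulas. After
a change of variable, the Laguerre and Jacobi cases are both governed by a
finite dimensional space of functions on the half line which is closed under
differentiation. A first order differential operator removes the parameter
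from the moment matrix. What remains is inverted by observing that a rank one
perturbation $U$ of the identity with determinant one satisfies $U+U^{-1}=2$.
The proof uses no skew orthogonal polynomials, no identities for classical
polynomials and no product formula for the normalization. We also deduce the
scaled limits, which at one hard edge contain a term missing from the
original statement.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Two operations connect the three symmetry classes of random matrix theory.
If alternate eigenvalues are deleted from the union of two independent
circular orthogonal spectra, the result is a circular unitary spectrum
\cite{Dy62,Gu62}. If they are deleted from a single orthogonal spectrum of
even size, the result is a symplectic one \cite{MD63}. Both facts have
Laguerre and Jacobi analogues \cite{FR01}, and these survive the introduction
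of a parameter which couples neighbouring eigenvalues in pairs
\cite{BR01,FR}.

To describe the resulting ensembles, order $2n$ points as
$x_1>y_1>\cdots>x_n>y_n$, and call the $x_j$ odd and the $y_j$ even. With
$\Delta$ the product of differences, the superimposed and the decimated
ensemble have the probability density functions (PDFs)
\begin{gather}
\frac1C\,\Delta(x_1,\dots,x_n)\,\Delta(y_1,\dots,y_n)
 \prod_{j=1}^n w(x_j)w(y_j)\kappa(x_j,y_j), \label{sup}\\
\frac1C\,\Delta(x_1,y_1,\dots,x_n,y_n)
 \prod_{j=1}^n w(x_j)w(y_j)\kappa(x_j,y_j) \label{dec}
\end{gather}
respectively. In the Laguerre case the points lie in $(0,\infty)$, and
\[
w(x)=e^{-x/2},\qquad \kappa(x,y)=e^{A(x-y)/2}\chi_{x>y},\qquad A<1.
\]
In the Jacobi case they lie in $(-1,1)$, and
\[
w(\xi)=(1-\xi)^{(a-1)/2},\qquad
\kappa(\xi,\eta)=\Big(\frac{1-\xi}{1-\eta}\Big)^{-A/2}\chi_{\xi>\eta},
\qquad a>-1,\quad A<a+1.
\]

The main result of Forrester and Rains \cite{FR} is the evaluation of the
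correlation functions of (\ref{sup}) and (\ref{dec}). In the parity aware
correlations each observed point is specified to be odd or even; in the
parity blind correlations, computed for (\ref{dec}), it is not. A general
formula of Rains \cite{Ra00} gives these as Pfaffians involving the inverse of
a moment matrix, and the difficulty lies in finding this inverse and summing
the resulting series. In \cite{FR} that is done, separately for the two
weights, by constructing biorthogonal and skew orthogonal polynomials.

Two other methods are close to ours. Widom \cite{Wi99} treated the orthogonal
and symplectic ensembles themselves without skew orthogonal polynomials. He
regarded the moment matrix as a compression of differentiation or of
integration, and computed the finite rank error in the statement that these
are inverse to each other. We take this point of view from him. For discrete
analogues of (\ref{dec}), the moment matrix was inverted by a Toeplitz
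factorization in \cite{Ra00}, and by computing cofactors from a Littlewood
identity in \cite{BoR05}. A limit of the latter result gives contour integral
kernels for continuous models of Laguerre type \cite{BBCS}. Here we work
directly with the continuous ensembles, and invert the matrix by a few lines
of linear algebra.

We first put the two weights on the same footing. In the Jacobi case
substitute $\xi=1-2e^{-x}$. With $\alpha=A/2$, in both cases the points now
lie in $(0,\infty)$ and
\[
\kappa(x,y)=e^{\alpha(x-y)}\chi_{x>y}.
\]
Let $N=n$ for (\ref{sup}) and $N=2n$ for (\ref{dec}), and let
$V\subset L^2(0,\infty)$ be the real span of the functions
\[
x^le^{-\gamma x},\ \ \gamma=\tfrac12\quad\text{(Laguerre)},\qquad
e^{-(l+\gamma)x},\ \ \gamma=\tfrac{a+1}2\quad\text{(Jacobi)},
\qquad 0\le l<N.
\]
The conditions on the parameters read $\gamma>\max(0,\alpha)$. Let $\phi$ be
a column vector listing an orthonormal basis of $V$. Including the Jacobian,
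$\Delta(z_1,\dots,z_N)\prod_jw(z_j)$ becomes a constant multiple of
$\det[\phi(z_1),\dots,\phi(z_N)]$, and
\[
K(x,y)=\phi(x)^t\phi(y)
\]
is the kernel of the corresponding unitary ensemble. Introduce the operators
\begin{gather*}
Df=f',\qquad If(x)=\int_x^\infty f(u)\,du,\qquad
Jf(x)=\int_0^xe^{\alpha(x-u)}f(u)\,du,\\
L=-D-\alpha,\qquad H=1+\alpha J,\qquad E=JL-1.
\end{gather*}
A subscript $1$ or $2$ indicates the variable of a kernel on which an
operator acts. Finally, for parities $\sigma,\tau\in\{\oo,\ee\}$ put
\begin{equation}\label{eps}
\epsilon_{\oo\ee}(x,y)=\kappa(x,y),\qquad
\epsilon_{\ee\oo}(x,y)=-\kappa(y,x),\qquad
\epsilon_{\oo\oo}=\epsilon_{\ee\ee}=0.
\end{equation}
In this notation Propositions 3, 8, 9, 11, 12 and Sections 3.5, 3.6 of
\cite{FR} (we use the numbering of the 2002 arXiv version) take the following
form.

\begin{thm}[Forrester and Rains]\label{main}
{\rm (a)} For {\rm(\ref{sup})}, the correlation function of points
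$z_1,\dots,z_r$ with parities $\sigma_1,\dots,\sigma_r$ is
$\det[K_{\sigma_i\sigma_j}(z_i,z_j)]_{i,j=1}^r$, where
\[
K_{\oo\oo}=L_1J_2K,\qquad K_{\oo\ee}=L_1K,\qquad
K_{\ee\oo}=J_2K+\epsilon_{\ee\oo},\qquad K_{\ee\ee}=K.
\]
{\rm (b)} For {\rm(\ref{dec})} it is
$\Pf[F_{\sigma_i\sigma_j}(z_i,z_j)]_{i,j=1}^r$, where
\begin{equation}\label{F}
F_{\sigma\tau}=\begin{bmatrix}
\epsilon_{\sigma\tau}+T^\sigma_1T^\tau_2S & T^\sigma_1L_2S\\
L_1T^\tau_2S & L_1L_2S\end{bmatrix},\qquad
S=\tfrac14(I_1-I_2)K,\qquad T^\oo=E+1,\quad T^\ee=-1.
\end{equation}
The parity blind correlations are given by the same Pfaffian, with $E$ in
place of $T^\sigma,T^\tau$ and $e^{\alpha|x-y|}\operatorname{sgn}(x-y)$ in
place of $\epsilon_{\sigma\tau}$. The terms involving $E$ have the values
\begin{equation}\label{ES}
E_1S=\tfrac12(J_1+H_1I_2)K,\qquad E_2S=-\tfrac12(J_2+H_2I_1)K,\qquad
E_1E_2S=(J_2-J_1)K.
\end{equation}
\end{thm}

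In Section 2 we recall Rains' formula, include a proof of it, and deduce
part (a). Part (b) is proved in Section 3, the essential step being
Lemma~\ref{key}. Section 4 derives the scaled limits from the theorem; only
there are classical results on orthogonal polynomials needed. Section 5
relates the argument to earlier ones.

\section{Correlations for the superimposed ensembles}
\subsection{The general Pfaffian formula}
The following is Theorem 1.1 of \cite{Ra00}. The proof is the usual
application of Wick's rule.

\begin{lemma}\label{rains}
Let $2n$ unordered points of a measure space have PDF proportional to
\begin{equation}\label{gen}
\det[v(z_1),\dots,v(z_{2n})]\,\Pf[\epsilon(z_i,z_j)]_{i,j=1}^{2n},
\end{equation}
where $v$ takes values in $\mathbb R^{2n}$ and $\epsilon$ is antisymmetric.
Suppose that
\[
\tilde v(z)=\int\epsilon(z,z')v(z')\,dz',\qquad
M=\iint\epsilon(z,z')v(z)v(z')^t\,dz\,dz'
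\]
converge absolutely and that $M$ is invertible. Then, with $v_i=v(z_i)$ and
$\tilde v_i=\tilde v(z_i)$,
\begin{equation}\label{pf}
\rho_r(z_1,\dots,z_r)=\Pf\begin{bmatrix}
\epsilon(z_i,z_j)+\tilde v_i^tM^{-1}\tilde v_j & \tilde v_i^tM^{-1}v_j\\
v_i^tM^{-1}\tilde v_j & v_i^tM^{-1}v_j\end{bmatrix}_{i,j=1}^r.
\end{equation}
\end{lemma}

\noindent Proof.\quad
Multiply vectors in the exterior algebra of $\mathbb R^{2n}$, and put
$\omega=\frac12\iint\epsilon(z,z')v(z)v(z')\,dz\,dz'$. Let $\langle u\rangle$
be the top coefficient of $ue^\omega$ divided by that of $e^\omega$. For
vectors $u_i$ we have Wick's rule
\[
\langle u_1\cdots u_{2l}\rangle=\Pf[-u_i^tM^{-1}u_j].
\]
Indeed both sides are alternating and multilinear. In a basis with
$\omega=\sum_j\theta_{2j-1}\theta_{2j}$, both equal $1$ on products of
distinct pairs $\theta_{2j-1}\theta_{2j}$ and vanish on all other monomials.

Now (\ref{gen}) is the top coefficient of the sum, over pairings of the $2n$
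points, of $\prod_{\{i,j\}}\epsilon(z_i,z_j)v_iv_j$. Integrate over
$z_{r+1},\dots,z_{2n}$. A fixed point paired with an integrated one
contributes $v_i\tilde v_i$, and a pair of integrated points contributes
$2\omega$. Given the pairs formed among the fixed points, there are
$(2n-r)!/(2^ss!)$ pairings, where $s$ is the number of integrated pairs.
Normalizing by the case $r=0$ gives
\[
\rho_r=\sum_\pi\Big\langle\prod_{\{i,j\}\in\pi}\epsilon(z_i,z_j)v_iv_j
\prod_{i\ \text{unmatched}}v_i\tilde v_i\Big\rangle,
\]
summed over partial matchings $\pi$ of $\{1,\dots,r\}$. Consider the matrix
indexed by $v_1,\tilde v_1,\dots,v_r,\tilde v_r$ with entries $-u^tM^{-1}u'$,
and add $-\epsilon(z_i,z_j)$ in position $(\tilde v_i,\tilde v_j)$. By Wick's
rule and $v_i\tilde v_iv_j\tilde v_j=-\tilde v_i\tilde v_jv_iv_j$, the sum
above is the expansion of its Pfaffian in powers of $\epsilon$. Negating the
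matrix and interchanging each $v_i$ with $\tilde v_i$ both multiply the
Pfaffian by $(-1)^r$, and together they give (\ref{pf}).
\hfill$\square$

\medskip
As in \cite{Ra00,FR}, the interlacing is encoded by a determinant. For
$x_1>\cdots>x_n$ and $y_1>\cdots>y_n$,
\begin{equation}\label{inter}
\det[\kappa(x_i,y_j)]=\chi_{x_1>y_1>\cdots>x_n>y_n}\prod_je^{\alpha(x_j-y_j)}.
\end{equation}
To see this, remove the exponential factors. Each row then consists of zeros
followed by ones, and the number of ones is weakly decreasing. The rows are
distinct and nonzero only if these numbers are $n,n-1,\dots,1$, which is the
interlacing condition, and then the determinant is $1$.

On $(0,\infty)\times\{\oo,\ee\}$ take $\epsilon$ as in (\ref{eps}). The
Pfaffian in (\ref{gen}) vanishes unless there are $n$ points of each parity,
and for the order $x_1,y_1,\dots,x_n,y_n$ it equals (\ref{inter}). Both
ensembles are therefore of the form (\ref{gen}), and we need only choose $v$
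well.

For this we use the fact that $DV\subset V$. Since
$e^{\alpha x}Lf=-(e^{\alpha x}f)'$ and $\alpha<\gamma$,
\begin{equation}\label{green}
\int_0^\infty\kappa(x,y)Lf(x)\,dx=f(y),\qquad f\in V.
\end{equation}
In particular $L$ is a bijection of $V$, so replacing $\phi$ by $L\phi$ in
$\det[\phi(z_j)]$ changes only the normalization. The integrals in
Lemma~\ref{rains} will converge absolutely because $\gamma>\max(0,\alpha)$.

\subsection{Proof of Theorem \ref{main}(a)}
Take $v=(L\phi,0)$ at odd points and $v=(0,\phi)$ at even points. By
(\ref{green}), $\tilde v=(0,J\phi)$ at odd points and $\tilde v=(-\phi,0)$ at
even points. As $M=\int v\tilde v^t$ is antisymmetric and $\phi$ is
orthonormal,
\[
M=\begin{bmatrix}0&\mathbf 1\\-\mathbf 1&0\end{bmatrix}.
\]
In (\ref{pf}) replace the pair $(\tilde v,v)$ at each even point by
$(v,-\tilde v)$, a row and column operation of determinant one. Every point
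then carries a pair $((0,q),(p,0))$, where $(p,q)=(L\phi,J\phi)$ if it is odd
and $(p,q)=(\phi,\phi)$ if it is even. The $(i,j)$ block becomes
\[
\begin{bmatrix}0&G_{ji}\\-G_{ij}&0\end{bmatrix},\qquad
G_{ij}=p_i^tq_j-\kappa(z_j,z_i)\chi_{\sigma_i=\ee,\,\sigma_j=\oo}.
\]
The Pfaffian is thus $\det G$, and $G_{ij}=K_{\sigma_i\sigma_j}(z_i,z_j)$.
\hfill$\square$

\section{Correlations for the decimated ensembles}
\subsection{Removal of the parameter}
Take $v=L\phi$ at points of either parity. Then (\ref{green}) gives
$\tilde v=JL\phi=T^\oo\phi$ at odd points and $\tilde v=-\phi=T^\ee\phi$ at
even points. Write $(\cdot,\cdot)$ for the inner product of $V$, and ${}^*$
for the adjoint of an operator on $V$. Again by (\ref{green}),
\begin{equation}\label{M}
M_{ij}=(\phi_i,L\phi_j)-(L\phi_i,\phi_j)=(\phi_i,(D^*-D)\phi_j),
\end{equation}
in which $\alpha$ has cancelled.

For the parity blind correlations, sum (\ref{gen}) over the parities of all
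the points. Each point occurs once in each term of the Pfaffian, so the result
is again of the form (\ref{gen}), now on $(0,\infty)$ and with
\[
\epsilon(x,y)=\kappa(x,y)-\kappa(y,x)=e^{\alpha|x-y|}\operatorname{sgn}(x-y).
\]
The matrix $M$ is unchanged, and $\tilde v=(T^\oo+T^\ee)\phi=E\phi$.

In both cases (\ref{pf}) is the Pfaffian stated in the theorem, provided that
$M$ is invertible and
\begin{equation}\label{need}
\phi(x)^tM^{-1}\phi(y)=S(x,y).
\end{equation}

\subsection{Inversion of the moment matrix}
Since $ID=-1$ on $V$, the operator $I=-D^{-1}$ maps $V$ to itself. Put
\[
k(x)=K(0,x),\qquad h(x)=\int_0^xk(u)\,du,
\]
so that $(k,f)=f(0)$ for $f\in V$. Write $f\otimes k$ for the operator
$g\mapsto(k,g)f$. The identity $(f',g)+(f,g')=-f(0)g(0)$ says that
\begin{equation}\label{lyap}
D+D^*=-k\otimes k.
\end{equation}

\begin{lemma}\label{key}
If $N$ is even, then
\begin{gather}
(D^*-D)^{-1}=\tfrac14(I-I^*),\label{inv}\\
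\int_0^\infty K(u,x)\,du=-Ik(x)=h(x).\label{hh}
\end{gather}
\end{lemma}

\noindent Proof.\quad
Let $U=-D^{-1}D^*$. By (\ref{lyap}),
\begin{equation}\label{U}
U=ID^*=1-(Ik)\otimes k,\qquad U^{-1}=I^*D=1-(I^*k)\otimes k.
\end{equation}
Thus $R=U-1$ has rank at most one, and
$1+\operatorname{tr}R=\det U=(-1)^N=1$. Hence
$R^2=(\operatorname{tr}R)R=0$, so $U^{-1}=1-R$ and $U+U^{-1}=2$. It follows
that
\[
(I-I^*)(D^*-D)=U+2+U^{-1}=4,
\]
which is (\ref{inv}). Adding the two equations (\ref{U}) gives $I^*k=-Ik$.
Since $I^*k(x)=(k,IK(\cdot,x))=\int_0^\infty K(u,x)\,du$, this is the first
equality in (\ref{hh}). At $x=0$ it reads $Ik(0)=-Ik(0)$, so $Ik(0)=0$ and
$-Ik=h$.
\hfill$\square$

\medskip
The operators $I$ and $I^*$ on $V$ have the kernels $I_1K$ and $I_2K$.
Therefore (\ref{M}) and (\ref{inv}) give (\ref{need}).

\subsection{Summation formulas}
It remains to prove (\ref{ES}). Integration by parts gives
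\begin{equation}\label{parts}
JDf=Hf-f(0)e^{\alpha x},
\end{equation}
and hence
\[
Ef=-2Hf+f(0)e^{\alpha x},\qquad
EIf=2Jf-e^{\alpha x}\int_0^\infty f(u)\,du.
\]
By (\ref{hh}) we then have
\[
E_1I_1K=2J_1K-e^{\alpha x}h(y),\qquad
E_1I_2K=-2H_1I_2K-e^{\alpha x}h(y).
\]
Subtraction gives the formula for $E_1S$, and that for $E_2S$ follows because
$S$ is antisymmetric. Applying $E_2$ to $2E_1S=(J_1+H_1I_2)K$ in the same way,
\[
2E_1E_2S=2(H_1J_2-J_1H_2)K+(Jk-Hh)(x)\,e^{\alpha y}.
\]
Here $H_1J_2-J_1H_2=J_2-J_1$, while $Jk=Hh$ by (\ref{parts}) with $f=h$.
This completes the proof of Theorem~\ref{main}.
\hfill$\square$

\subsection{The matrix elements of Forrester and Rains}
In the Laguerre case $K$ is the kernel $K^L_N$ of \cite{FR}, and part (a) is
their Proposition 3. Part (b) is written there in terms of quaternion
determinants, with an even-even block $f_{\ee\ee}$ and a parity blind block
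$f$. These correspond to our blocks through
\[
F_{\ee\ee}=\begin{bmatrix}f_{\ee\ee}^{12}&f_{\ee\ee}^{11}\\
-f_{\ee\ee}^{22}&-f_{\ee\ee}^{21}\end{bmatrix},\qquad
F_{\rm blind}=\begin{bmatrix}-f^{21}&f^{22}\\-f^{11}&f^{12}\end{bmatrix}.
\]
Their Propositions 8 and 9, and the formulas for $f^{12}$ and $f^{21}$ in
their Proposition 11, can now be read off. By (\ref{parts}) and (\ref{hh}),
\begin{equation}\label{HI}
H_1I_2K=J_1D_1I_2K-e^{\alpha x}h(y).
\end{equation}
This turns our formula for $E_1S$ into their Proposition 12. Together with
$LI=1-\alpha I$ it also gives the remaining formula of their Proposition 11,
\begin{equation}\label{f22}
f^{22}=E_1L_2S=\tfrac12K-\tfrac12D_2J_1K-\tfrac\alpha2J_1D_1I_2K
+\tfrac\alpha2e^{\alpha x}\int_0^\infty K(u,y)\,du.
\end{equation}
The reduction of the other blocks to these quantities is expressed by
$T^\oo=E+1$ and $T^\ee=-1$.

In the Jacobi case one returns to the variables $\xi,\eta$ by means of
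\[
K(x,y)=(1-\xi)(1-\eta)K_N^J(\xi,\eta),\qquad D=(1-\xi)\partial_\xi,\qquad
dx=d\xi/(1-\xi).
\]
The Jacobian $1/(1-\xi)$ of each point is placed in the row and column
carrying $L$ in (b). In (a) it is placed in the row of an odd point and in the
column of an even point. This produces the Jacobi formulas of \cite{FR},
except that the last term of $f^{22}$ is printed there with a superfluous
factor $1/(1-\eta)$.

\section{Scaled limits}
Put $x=m+bX$, replace $\alpha$ by $\alpha/b$, and multiply $K$ and $k$ by $b$.
The formulas of Theorem~\ref{main} keep their form in the variable $X$, with
$-m/b$ as the lower terminal of $J$. Write $\mathsf J_a$ for the Bessel
function, and let
\[
K_a^{\rm Bes}(X,Y)=\frac14\int_0^1\mathsf J_a(\sqrt{Xt})\,
\mathsf J_a(\sqrt{Yt})\,dt.
\]
The regimes considered in \cite{FR} are the following, where L and J stand
for Laguerre and Jacobi.
\begin{center}\small
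\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l|l}
regime & $m$ & $b$ & $K^\infty(X,Y)$ & range\\ \hline
edge $x=0$ & $0$ & $\frac1{4N}$ (L), $\frac1{4N^2}$ (J)
 & $K_0^{\rm Bes}(X,Y)$ & $\alpha\le0$\\
bulk & fixed, $>0$ & $\pi\sqrt{\frac mN}$ (L), $\frac{\pi\sqrt{e^m-1}}N$ (J)
 & $\frac{\sin\pi(X-Y)}{\pi(X-Y)}$ & $\alpha\le0$\\
soft edge (L) & $4N$ & $2(2N)^{1/3}$
 & $\int_0^\infty{\rm Ai}(X+u){\rm Ai}(Y+u)\,du$ & $\alpha\in\mathbb R$\\
edge $\xi=1$ (J) & $2\log2N$ & $1$
 & $e^{-(X+Y)/2}K_a^{\rm Bes}(e^{-X},e^{-Y})$ & $\alpha<\gamma$
\end{tabular}
\end{center}
In the last regime \cite{FR} use the variable $e^{-X}$. It is classical that
the scaled kernel $K$ and its derivatives converge locally uniformly to
$K^\infty$ and its derivatives \cite[Ch.~8]{Sz75}, \cite[Ch.~7]{Fo10}. What
needs attention is the integrals.

\begin{prop}\label{lim}
In each regime the matrix elements of Theorem~\ref{main} converge as
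$N\to\infty$. The limits are obtained by replacing $K$ by $K^\infty$, with the
following conventions. In the last three regimes the lower terminal of $J$ is
$-\infty$, and in the last two the values for $\alpha\ge0$ are defined by
analytic continuation from $\alpha<0$. In the first regime $I_2K$ is replaced
by
\begin{equation}\label{corr}
1-\mathsf J_0(\sqrt X)-\int_0^YK^\infty(X,u)\,du,
\end{equation}
and $I_1K$ by its transpose.
\end{prop}

\noindent Proof.\quad
Apart from $\kappa$, $K$ and $D_1K$, every matrix element is a linear
combination of $J_1K$, $L_2J_1K$, $I_2K$, $D_1I_2K$, $H_1I_2K$ and their
transposes. The last three occur only for even $N$.

We begin with some identities in the unscaled variables. In terms of kernels,
(\ref{lyap}) reads
\begin{equation}\label{hankel}
(D_1+D_2)K=-k(x)k(y),\qquad\text{so}\qquad
K(x,y)=\int_0^\infty k(x+u)k(y+u)\,du.
\end{equation}
Put $c=Jk-e^{\alpha x}=H(h-1)$. From (\ref{hankel}) and (\ref{parts}),
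\begin{equation}\label{r1}
L_2J_1K=K+c(x)k(y).
\end{equation}
For even $N$, using also (\ref{hh}) and (\ref{HI}),
\begin{equation}\label{r2}
I_2K(x,x)=\tfrac12h(x)^2,\qquad D_1I_2K=K+k(x)h(y),\qquad
H_1I_2K=J_1K+c(x)h(y).
\end{equation}
The eigenvalues of $D$ are $-a_l$, where $a_l=\frac12$ (L) or $a_l=l+\gamma$
(J). Taking the determinant of $z+D^*=z-D-k\otimes k$ gives, for
$\operatorname{Re}z>-\gamma$,
\begin{equation}\label{B}
B(z):=1-\int_0^\infty e^{-zu}k(u)\,du=1-(k,(z-D)^{-1}k)
=\prod_{l=0}^{N-1}\frac{z-a_l}{z+a_l}.
\end{equation}
In terms of Laguerre and Jacobi polynomials \cite[(5.1.13), (4.5.3)]{Sz75},
\[
k(x)=e^{-x/2}\mathsf L_{N-1}^{(1)}(x)\quad\text{(L)},\qquad
k(x)=(-1)^{N-1}(N+a)e^{-\gamma x}P_{N-1}^{(a,1)}(1-2e^{-x})\quad\text{(J)}.
\]

\smallskip
{\it The edge $x=0$.} By (\ref{hh}), $I_2K=h(x)-\int_0^yK(x,u)\,du$. All
integrals are therefore over bounded intervals, and
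$h\to\int_0^XK^\infty(0,u)\,du=1-\mathsf J_0(\sqrt X)$.

\smallskip
{\it The bulk.} In the unscaled variable, the formulas of Fej\'er and Darboux
\cite[Theorems 8.22.1, 8.21.8]{Sz75} give
\[
k(x)=b^{-1/2}g(x)\cos\big(\psi(x)/b+\psi_0(x)\big)+O(b^{1/2})
\]
uniformly on compact subsets of $(0,\infty)$, with $g,\psi,\psi_0$ smooth and
$\psi'\ne0$. On such sets $bk\to0$ and, after one integration by parts,
$h(x)-h(x')\to0$. The Laplace transform of $h-1$ is $-B(z)/z$, so
\[
\int_0^\infty(h-1)^2e^{-2x}\,dx
=\frac1{2\pi}\int_{-\infty}^\infty\frac{|B(1+is)|^2}{1+s^2}\,ds\to0,
\]
because by (\ref{B}) $|B(1+is)|\le1$ and $B(1+is)\to0$. Hence $h\to1$ locally
uniformly. Also $c=H(h-1)\to0$ near $m$, since the kernel of $H-1$ has mass
at most one and is exponentially small on $(0,m/2)$.

For $\alpha<0$ the scaled identity $\int K(u,Y)^2\,du=K(Y,Y)$ and the
Cauchy--Schwarz inequality control the tail of $J_1K$, so
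$J_1K\to J_1K^\infty$. For $\alpha=0$, (\ref{r1}) shows that $J_1K(x,x)$ has
derivative $-cc'$. Thus $J_1K(x,x)=\frac12(1-c(x)^2)\to\frac12$, which is the
integral of the sine kernel over a half line, and again $J_1K\to J_1K^\infty$.
Now (\ref{r1}) and (\ref{r2}) give
\[
I_2K\to\tfrac12-\int_X^YK^\infty(X,u)\,du,\qquad
L_2J_1K,\ D_1I_2K\to K^\infty,\qquad H_1I_2K\to J_1K^\infty.
\]
These are the values of the same expressions for the sine kernel.

\smallskip
{\it The other two edges.} By the formulas of Plancherel--Rotach and
Mehler--Heine \cite[Theorems 8.22.8, 8.1.1]{Sz75}, the scaled function
$(-1)^{N-1}k$ converges, locally uniformly for complex $X$, to ${\rm Ai}(X)$
and to $\frac12e^{-X/2}\mathsf J_a(e^{-X/2})$ respectively. Moreover, for $X$
bounded below and uniformly in large $N$,
\begin{equation}\label{tail}
|k|+|k'|=O(e^{-\beta X}),
\end{equation}
with $\beta$ arbitrary at the soft edge and $\beta=\gamma$ at $\xi=1$. At
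$\xi=1$ this holds because Mehler--Heine gives the convergence of
$(-1)^{N-1}e^{\gamma X}k$ uniformly for $e^{-X}$ in bounded subsets of
$\mathbb C$. At the soft edge, Laguerre's equation for $W=xk/4N$ reads
$W''=XW/(1+bX/4N)$. For $X\ge2\beta^2$ and large $N$ the coefficient lies
between $\beta^2$ and $X$. Since $W$ vanishes at infinity, the maximum
principle gives $W=O(e^{-\beta X})$, and then
$W'=-\int_X^\infty W''=O(Xe^{-\beta X})$. As $\beta$ is arbitrary,
(\ref{tail}) follows.

By (\ref{hankel}) and (\ref{tail}), $I_2K$ and $D_1I_2K$ converge as claimed.
The $L^2$ norms of $K$, $D_2K$ and $I_2K$ in their first variable are at most
$K(Y,Y)^{1/2}$, $(D_1D_2K(Y,Y))^{1/2}$ and $\int_Y^\infty K(u,u)^{1/2}du$,
which are bounded in $N$. So for $\operatorname{Re}\alpha<0$ the
Cauchy--Schwarz inequality disposes of the terms containing $J_1$.

To continue in $\alpha$ we adapt Lemma 13 of \cite{FR}. In the unscaled
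variables, for $|\operatorname{Re}\alpha|<\gamma$, equations (\ref{B}),
(\ref{r1}) and (\ref{green}) give
\begin{align*}
c(x)&=-B(\alpha)e^{\alpha x}-\int_0^\infty e^{-\alpha u}k(x+u)\,du,\\
J_1K(x,y)&=\int_0^\infty e^{\alpha u}\big(K(x,y+u)+c(x)k(y+u)\big)\,du.
\end{align*}
By (\ref{B}), $(-1)^NB(\alpha/b)e^{\alpha m/b}$ tends to $e^{-\alpha^3/3}$ at
the soft edge and to $4^\alpha\Gamma(\gamma+\alpha)/\Gamma(\gamma-\alpha)$ at
$\xi=1$. By (\ref{tail}) and dominated convergence, the scaled $(-1)^Nc$ and
$J_1K$ therefore converge for $|\operatorname{Re}\alpha|<\beta$, with limits
analytic in $\alpha$. The same follows for $L_2J_1K$ and $H_1I_2K$ from
(\ref{r1}) and (\ref{r2}), since $h=-Ik$ for even $N$.
\hfill$\square$

\medskip
Proposition~\ref{lim} corresponds to Propositions 14--17 of \cite{FR}, with
the scales adjusted so that $K^\infty$ has its standard form. Where a
continued integral converges, Abel's theorem shows that it agrees with the
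continuation.

There is one difference of substance. At the edge $x=0$, Propositions 16 and
17 of \cite{FR} use $\int_Y^\infty K^\infty(X,u)\,du$ in place of
(\ref{corr}). By (\ref{hankel}) and (\ref{r2}), this lowers $S$ by
$\frac14(h(Y)-h(X))$, and so changes $f^{12}=L_1L_2S$ when $\alpha\ne0$. The
extra term can be checked directly. Translating all variables in the Laguerre
case of (\ref{dec}) shows that $y_n$ is exponential with rate $n$, so the
scaled density $-D_1S(0,0)$ of even points at the origin must be $1/8$. With
(\ref{corr}) we obtain $1/8$, and without the extra term $1/16$.

\section{Discussion}
\subsection{The orthogonal and symplectic kernels}
By (\ref{ES}), (\ref{r1}) and (\ref{r2}), the four terms of (\ref{f22})
collapse to a rank one perturbation of the unitary kernel,
\[
f^{22}(x,y)=K(x,y)+\tfrac12c(x)\big(k(y)-\alpha h(y)\big).
\]
At $\alpha=0$ this is $K+\frac12(h(x)-1)k(y)$. Likewise
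$-2D_1S=K+\frac12k(x)h(y)$. In the Laguerre case these are, up to
transposition, the orthogonal and symplectic kernels displayed at the end of
\cite{Wi99}; see \cite{AFNV} for general classical weights. This explains why
the formulas of \cite{FR} agree with the earlier ones, a fact checked there by
polynomial identities.

\subsection{Other spaces of functions}
The proof of Theorem~\ref{main} used only that $V$ is finite dimensional, is
closed under differentiation, and consists of functions decaying
exponentially at a rate exceeding $\max(0,\alpha)$. It therefore applies to
the span of any distinct exponentials $e^{-a_jx}$ with $a_j>\max(0,\alpha)$,
and to its confluent forms. For distinct exponentials, (\ref{inv}) relates the
inverse of Schur's matrix $[(a_j-a_i)/(a_i+a_j)]$ to that of Cauchy's matrix
$[1/(a_i+a_j)]$. It could then also be obtained by evaluating the cofactors of
both matrices, in the manner of \cite{BoR05}. Lemma~\ref{key} makes these
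evaluations unnecessary, and it covers the confluent Laguerre case without a
limiting argument.

\end{document}
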